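\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\conj}{\overline}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}

\title{Convex interferometric recovery \\ with a wrong forward model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Demanet and Jugnon observed that fitting products of nearby data, instead of the data themselves, gives focused images even when the wave speed is wrong. They left the explanation open. This paper gives one.

First, we show that the lifted program with a weighted trace penalty averages the \emph{unwrapped phase errors} of redundant data, whereas least squares averages their exponentials. For two views and any connected graph, the program has a unique rank-one solution that carries exactly the mean error, however many cycles the errors span, provided they vary slowly along the edges. For a delay error we find a sharp phase transition in the penalty, with an explicit threshold. We also prove stability for any number of noisy views.

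Second, we apply these results to waves. With a wrong constant speed, the image is a dilated copy of the source at full resolution. With an unknown variable speed, the tolerated error grows from the wavelength to its square root, and to a frequency-independent constant for a curved edge. Whenever the exact recovery theorem applies with a suitable penalty, the rank-2 relaxation used in practice has no spurious local minimum.
\end{abstract}

\section{Introduction}

We consider $K$ copies, or \emph{views}, of the same linear measurements of an unknown $x_0$. Each view has its own unknown phase error:
\begin{equation}\label{eq:views}
d^k_i=e^{\ii\phi^k_i}(Ax_0)_i,\qquad i=1,\dots,n,\quad k=1,\dots,K.
\end{equation}
Kinematic errors in wave-based imaging have this form, with $\phi$ equal to a frequency times a traveltime error. The $\phi^k_i$ may span many cycles, but they change little between neighboring indices. Least squares replaces the views by their average, and they cancel.

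Interferometric inversion \cite{DJ} fits the products $d^k_i\conj{d^k_j}$ for $(i,j)$ in a set $E$ of neighboring pairs, called the selector. Demanet and Jugnon proved that it is stable to additive noise. They also found numerically that it stays focused under errors in the wave speed and the receiver positions, which their theory does not cover. They asked what causes the focusing, whether it is paid for in geometric faithfulness, whether it has a phase transition in the allowed misfit, and how to choose $E$.

These questions cannot be answered by treating the model error as noise. If the increments of $\phi^k$ are small relative to the spectral gap of $E$, then $\phi^k$ is nearly constant by the Poincar\'e inequality. Large errors require a cancellation. We prove that the convex program performs the replacement
\begin{equation}\label{eq:principle}
\frac1K\sum_k e^{\ii\phi^k}\quad\longrightarrow\quad \exp\Big(\frac{\ii}{K}\sum_k\phi^k\Big).
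\end{equation}
The left side multiplies $Ax_0$ in least squares, and it can vanish. The right side has modulus one, so it deforms the image but removes no frequency. Our results are the following.
\begin{itemize}
\item For two views the output has exactly the phase in (\ref{eq:principle}), on every connected graph and regardless of its spectral gap (theorem \ref{thm:exact}). For general noisy views the error is cubic in the phase increments, up to noise terms (theorem \ref{thm:stable}).
\item Robustness comes from the trace penalty. For a delay error it appears abruptly at an explicit threshold (theorem \ref{thm:transition}).
\item The rank-2 scheme has no spurious local minimum in the exact regime (theorem \ref{thm:landscape}).
\item The principle holds for the wave equation with an unknown smooth speed, where the model error is no longer diagonal (theorem \ref{thm:wave}).
\end{itemize}

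\subsection{Physical context: redundancy and traveltime errors}

Views come from redundancy in the acquisition. In far-field Born scattering, each opening angle between source and receiver samples the Fourier transform of the reflectivity. In imaging through a fluctuating medium, each exposure is a view. With a full aperture, a \emph{real} unknown already provides two views, since each of its wavefronts radiates in two opposite directions.

Averaging phase differences is an old idea. It is the basis of the Knox--Thompson method in astronomy \cite{KT}, of shear averaging in radar \cite{Fienup}, and of phase gradient stacking \cite{SP}. Those methods are built to integrate an averaged phase gradient, and two noiseless views could be combined in this way by hand. Our question is whether a convex fit, which contains no model of the error, does the same. The answer depends on its regularization.

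Coherent interferometric imaging (CINT) \cite{BPT} migrates the same products. It is statistically stable in random media, but it blurs as the selector narrows. Two-point versions of CINT recover resolution by phase retrieval \cite{BG} or by taking a leading eigenvector \cite{GB,LPT}; they are analyzed asymptotically, for particular media and targets. The effect of a wrong speed on linear and correlation-based migration is studied in \cite{OU,FG}.

\subsection{Mathematical context and related work}

The guarantees for interferometric inversion in \cite{DJ,YY} assume a correct forward model. To our knowledge, no earlier theorem describes the solution of the lifted program under phase errors of many cycles.

Several of our tools are borrowed. The data-weighted Laplacian is from \cite{DJ}, which builds on \cite{Singer}. The phase transition reduces to the deconvolution of two close positive spikes, a problem studied in \cite{DDP} in the regime where the spikes are resolved. Our count of zeros is Sylvester's argument, as used in \cite{PS}. For synchronization with rows constrained to unit norm, low-rank relaxations are known to be benign on every connected graph \cite{MTG,MB}. We use the same random tangent directions for a quartic objective with free magnitudes.

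\section{Mathematical results}

\subsection{Exact recovery of the mean phase}

Let $w_{ij}=w_{ji}\geq0$ be weights on $n\geq2$ nodes, and let $E=\{(i,j):i\neq j,\ w_{ij}>0\}$. We always assume that this graph is connected. Define the stacked products and the local power by
\[
B_{ij}=\frac1K\sum_k d^k_i\conj{d^k_j},\qquad D_i=\sum_j w_{ij}B_{jj}.
\]
For $0<\lambda<1$, the program is
\begin{align}\label{eq:P}
&\min_{Y\succeq0}\ \frac1{2K}\sum_k\sum_{i,j}w_{ij}\,\big|Y_{ij}-d^k_i\conj{d^k_j}\big|^2+\lambda\sum_iD_iY_{ii},\\
&\mbox{with output } y=\sqrt{\eta_1/(1-\lambda)}\;y_1,\notag
\end{align}
where $\eta_1$ is the largest eigenvalue of $Y$ and $y_1$ is a corresponding unit eigenvector. The model estimate is $x=A^+y$. We state all results for $y$, so $A$ is arbitrary. When $A$ is onto, writing $Y=AXA^*$ turns (\ref{eq:P}) into a program in model space.

This is the convex form of the regularized objective in \cite[section 3.2]{DJ}, with one change: the trace is weighted by $D$. The two penalties agree when $D$ is constant, for instance for whitened data on a regular graph.

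The exact results use the following condition. For some vector $b$ without zero entries and some $\gamma>0$,
\begin{equation}\label{eq:C}
B_{ii}=|b_i|^2,\qquad B_{ij}=\gamma_{ij}\,b_i\conj{b_j}\quad\mbox{with } \gamma\leq\gamma_{ij}\leq1\ \mbox{ for } (i,j)\in E.
\end{equation}
In words, stacking reduces the moduli of the products but leaves their phases consistent.

\begin{theorem}\label{thm:exact}
Assume (\ref{eq:C}) and $1/2\leq\lambda<\gamma$. Then (\ref{eq:P}) has a unique minimizer, which has rank one, and for some $\alpha\in[0,2\pi)$
\[
y_i=e^{\ii\alpha}f_i\,b_i,\qquad f_i>0,\qquad \frac{\gamma-\lambda}{1-\lambda}\leq f_i^2\leq1.
\]
If instead $\lambda\leq1/2$ and $\log(1/\gamma)\leq\lambda^2/3$, the same holds with the bounds on $f$ replaced by $|\log f_i|\leq\lambda^{-1}\log(1/\gamma)$.
\end{theorem}

All theorems are proved in the appendix. For the views (\ref{eq:views}), put
\[
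\bar\phi=\frac1K\sum_k\phi^k,\qquad \psi^k=\phi^k-\bar\phi,\qquad \delta=\max_k\max_{(i,j)\in E}|\psi^k_i-\psi^k_j|.
\]
These phases are real numbers, not reduced modulo $2\pi$.

\begin{corollary}\label{cor:two}
Let $K=2$, or more generally let the list $(\psi^k)$ be invariant, up to order, under a change of sign. Assume that $Ax_0$ has no zero entry and that $\delta\leq\pi/4$. With $\lambda=2/3$,
\[
y_i=e^{\ii\alpha}f_i\,e^{\ii\bar\phi_i}(Ax_0)_i,\qquad f_i>0,\qquad 1-\tfrac32\delta^2\leq f_i^2\leq1.
\]
\end{corollary}
\begin{proof}
By symmetry, (\ref{eq:C}) holds with $b_i=e^{\ii\bar\phi_i}(Ax_0)_i$ and $\gamma_{ij}=\frac1K\sum_k\cos(\psi^k_i-\psi^k_j)$. Take $\gamma=\cos\delta>2/3$.
\end{proof}

For two views, least squares gives the same formula with $\cos\psi^1_i$ in place of $f_i$. That factor oscillates between $-1$ and $1$.

The corollary involves neither $n$, nor the spectral gap, nor the dynamic range of the data, nor the size of the $\phi^k$. It gives a rule for the selector: keep a connected set of pairs across which the relative errors change by at most an eighth of a cycle. In contrast to CINT, narrowing the selector improves the bound on the filter $f$.

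The factor $e^{\ii\bar\phi}$ is the geometric price. If $A$ is onto, no method can remove it without further information, because the signal $e^{\ii\bar\phi}Ax_0$ with errors $\psi^k$ produces the same data.

\subsection{A phase transition in the penalty}

Some penalty is needed. At $\lambda=0$ the matrix $B$ is itself a minimizer, and it is just the incoherent mixture of the erroneous views. For a delay error we can locate the transition exactly.

Index the frequencies of a periodic trace by $\Z_n$. Let the two views be the trace advanced and delayed by the same amount:
\[
d^\pm_j=e^{\pm\ii j\tau}b_j,\qquad 0<\tau<\pi,\qquad n\tau\in2\pi\Z .
\]
Here $b$ is any vector without zero entries. Whiten the data and use a binomial selector of half-width $r$, where $2\leq r<n/2$:
\[
w_{ij}=\frac{W_{i-j}}{|b_i|^2|b_j|^2},\qquad W_l=4^{-r}\binom{2r}{r+l}\ \mbox{ for } |l|\leq r,\qquad W_l=0 \mbox{ otherwise}.
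\]
Define
\[
\lambda_c=(2r-1)\cos^{2r-2}(\tau/2)\sin^2(\tau/2),\qquad \lambda_{\max}=\cos^{2r}(\tau/2).
\]

\begin{theorem}\label{thm:transition}
If $\lambda_c<\lambda<\lambda_{\max}$, the unique minimizer of (\ref{eq:P}) is $(\lambda_{\max}-\lambda)\,bb^*$. If $\lambda<\lambda_c$ or $\lambda>\lambda_{\max}$, then for all admissible $n\geq n_0(r,\tau,\lambda)$, every output of (\ref{eq:P}) obeys
\[
\sum_j y_j/b_j=0 .
\]
\end{theorem}

The ratio $y/b$ is the transfer function of the reconstruction. So the point spread function is a perfect spike at the origin just above $\lambda_c$, and it \emph{vanishes} at the origin just below $\lambda_c$. A minimizer of (\ref{eq:P}) also minimizes the weighted trace subject to a misfit bound $\sigma$, and $\sigma$ is nondecreasing in $\lambda$. Hence this is a phase transition in $\sigma$, as asked for in \cite{DJ}. The robust range is nonempty exactly when
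\[
(2r-1)\tan^2(\tau/2)<1,
\]
which is the sharp limit on the width of the selector.

The proof shows the mechanism. The program deconvolves the distribution of the delays, which has spikes at $\pm\tau$, and the trace acts on that distribution as an $\ell_1$ penalty. The image is focused precisely when the penalty merges the two spikes into one.

\subsection{Many views and noise}

We now allow arbitrary data $d^k$, and compare (\ref{eq:P}) with an oracle that aligns the views before averaging them. Let $\psi^1,\dots,\psi^K$ be \emph{any} real vectors with sum zero and with increments $\beta^k_{ij}=\psi^k_i-\psi^k_j$ bounded by $\delta$ on $E$. The oracle's estimate and residuals are
\[
b_i=\frac1K\sum_ke^{-\ii\psi^k_i}d^k_i,\qquad e^k_i=e^{-\ii\psi^k_i}d^k_i-b_i,\qquad e_i=\Big(\frac1K\sum_k|e^k_i|^2\Big)^{1/2}.
\]
For the views (\ref{eq:views}) with additive noise, $b$ is $e^{\ii\bar\phi}Ax_0$ plus an average of the noise over the views.

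Take $w_{ij}=1$ on $E$ and on the diagonal, and let $\Delta=\max_i\sum_jw_{ij}$. As in \cite{DJ}, let $\lambda_2$ be the second smallest eigenvalue of the Laplacian $L_{|b|}$, which has entries $-|b_i||b_j|$ on $E$ and $\sum_{j:(i,j)\in E}|b_j|^2$ on the diagonal. Set
\[
\ell=\frac{\|b\|_4^2}{\|b\|\sqrt{\lambda_2}},\qquad \eps=\frac{\|e\|_4}{\|b\|_4},\qquad
\zeta^2=\frac{1}{\Delta\|b\|_4^4}\sum_{(i,j)\in E}\zeta_{ij}^2|b_i|^2|b_j|^2,
\]
where $\zeta_{ij}=\frac1K\sum_k\sin\beta^k_{ij}$. Since $\sum_k\beta^k_{ij}=0$, we have $\zeta\leq\delta^3/6$.

\begin{theorem}\label{thm:stable}
Assume that $b$ has no zero entry, $\delta\leq\pi/4$ and $\lambda=2/3$. Every output of (\ref{eq:P}) obeys
\[
\frac{\|y-e^{\ii\alpha}b\|}{\|b\|}\leq C\delta^2+C\Delta^{3/2}\,\ell\,(\zeta+\delta\eps+\eps^2)
\]
for some $\alpha\in[0,2\pi)$, where $C$ is a universal constant.
\end{theorem}

On a grid of side $L$ with comparable $|b_i|$, we have $\ell\asymp L$. The phase errors can then reach $L\delta$, so least squares needs $\delta\ll L^{-1}$. Without noise, the convex program needs only $\delta\ll L^{-1/3}$, which allows errors of nearly $L^{2/3}$ radians.

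The cubic term cannot be removed. On a tree, (\ref{eq:C}) holds for any noiseless views with $\delta\leq\pi/4$, with a vector whose phases are found by integration along the edges. Take a path and three views with increments $\delta,-\delta/2,-\delta/2$. By theorem \ref{thm:exact}, the output phase drifts from that of the oracle by $\delta^3/24+O(\delta^5)$ per edge.

For random errors, the deformation also averages out.

\begin{corollary}
In (\ref{eq:views}), let the $\phi^k$ be independent copies of a symmetric random vector $\phi$ with $\E\phi_i^2\leq s^2$ and $|\phi_i-\phi_j|\leq\delta/2\leq\pi/8$ on $E$. In the setting of theorem \ref{thm:stable},
\[
\E\min_\alpha\frac{\|y-e^{\ii\alpha}Ax_0\|}{\|Ax_0\|}\leq C\delta^2+\frac{s+C\Delta^{3/2}\ell\,\delta^3}{\sqrt K}.
\]
\end{corollary}
\begin{proof}
Here $\eps=0$, $|b|=|Ax_0|$ and $\E\bar\phi_i^2\leq s^2/K$. Fix an edge, and let $t_k=\phi^k_i-\phi^k_j$ have average $\bar t$. Then $\zeta_{ij}$ differs from $\frac1K\sum_k(\sin t_k-t_k)$ by at most $\delta^2|\bar t|/2$. Both this sum and $\bar t$ are averages of independent centered variables, so $\E\zeta_{ij}^2\leq C\delta^6/K$.
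\end{proof}

\section{Application: imaging with a wrong wave speed}

\subsection{Setup and context}

Let $m$ be a real source in $\R^N$, $N=2,3$, in a medium of constant speed $c$. The receivers are in the far field, at distance $R(\theta)$ in direction $\theta$. The model uses a wrong speed $\tilde c$, wrong distances $\tilde R(\theta)$, and a source wavelet whose phase is off by $\vartheta(\omega)$. These are the three kinds of error listed in \cite{DJ}. After division by the modeled propagation factor, and neglecting errors in its modulus, the data are
\[
d(\theta,\omega)=e^{\ii(\omega\tau(\theta)+\vartheta(\omega))}\,\hat m(\omega\theta/c),\qquad \tau=R/c-\tilde R/\tilde c.
\]
The model assigns this datum to the wavevector $\xi=\omega\theta/\tilde c$. Since $m$ is real, $d(\theta,\omega)$ and $\conj{d(-\theta,\omega)}$ are two views of $\hat m_1(\xi)$, where
\[
m_1(x)=(c/\tilde c)^N\,m(cx/\tilde c).
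\]
Their mean phase error is $\bar\phi=\omega(\tau(\theta)-\tau(-\theta))/2$.

By corollary \ref{cor:two}, a narrow connected selector removes the wavelet error and the even part of $\tau$ completely, whatever their size. For a circular array $\bar\phi=0$, so up to a global phase \emph{the output consists of the Fourier samples of $m_1$ times a positive filter $1+O(\delta^2)$}. With $c=1$ and $\tilde c=0.95$, this is the shrunk source that Demanet and Jugnon observed. Least squares returns $\cos(\omega\tau+\vartheta)\,\hat m_1$, which for $\vartheta=0$ splits every edge in two.

A circular array at finite distance also gives two exact views. Its real angular harmonics are the real Fourier--Bessel coefficients of $m$, multiplied by $H^{(1)}_l(\omega R/c)$ and a constant. Divide by the modeled factor, and take the complex conjugate as the second view. The two views have equal moduli and opposite phase errors.

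\subsection{A practical algorithm}

In practice one substitutes $Y=RR^*$ with $R\in\C^{n\times2}$, following \cite{BM}, and minimizes over $R$. No spurious local minimum was seen at rank 2 in \cite{DJ}. The next theorem accounts for this.

\begin{theorem}\label{thm:landscape}
Assume (\ref{eq:C}) and $1-\gamma/2<\lambda<\gamma$. Suppose that, as a function of $R\in\C^{n\times2}$, the objective of (\ref{eq:P}) has zero gradient and positive semidefinite Hessian at $R$. Then $RR^*$ is the unique minimizer of (\ref{eq:P}).
\end{theorem}

The hypothesis holds throughout the setting of corollary \ref{cor:two}, and hence also in theorem \ref{thm:wave} below.

\subsection{Variable wave speed}

Let the true speed be $c=1+\eta q$, where $q\in C_c^\infty(\R^N)$ is real and unknown, and let the model use speed 1. The wave with initial value $m$ and zero initial velocity is $\cos(tP)m$, where $P=(-c^2\nabla^2)^{1/2}$. We observe its two temporal-frequency halves $e^{\mp\ii TP}m$ at a fixed time $T$. Propagating them back with the model gives $U_\pm m$, where
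\[
U_\pm=e^{\pm\ii TP_0}e^{\mp\ii TP},\qquad P_0=(-\nabla^2)^{1/2}.
\]
The linear, or time reversal, image is $\frac12(U_+m+U_-m)$.

We use the standard geometrical optics representation of $U_\pm$, which follows from Egorov's theorem and the Lax parametrix \cite[chapters VIII and XII]{Taylor}. For small $\eta$,
\begin{equation}\label{eq:FIO}
U_\pm m(x)=(2\pi)^{-N}\int e^{\ii(x\cdot\xi+\eta\Phi_\pm(x,\xi))}a_\pm(x,\xi)\,\hat m(\xi)\,d\xi,
\end{equation}
up to an operator bounded from $L^2$ to every $H^s$. The real phase $\Phi_\pm$ is homogeneous of degree one in $\xi$, and smooth in $(x,\xi,\eta)$ for $\xi\neq0$. It satisfies
\[
\Phi_\pm(x,\xi)=\mp|\xi|\int_0^Tq\big(x\pm t\xi/|\xi|\big)\,dt+O(\eta|\xi|).
\]
The amplitude obeys $a_\pm-1\in\eta S^0+S^{-1}$ in the usual symbol classes. All bounds are uniform in $\eta$.

Given test functions $g_i$, let $(Am)_i=\ip{m}{g_i}$ and $d^\pm_i=\ip{U_\pm m}{g_i}$. Rescale $d^+_i$ and $d^-_i$ to their common geometric mean modulus, and run (\ref{eq:P}) with $\lambda=2/3$. We consider two choices of test functions. In both, $h$ is the wavelength scale, $r$ is fixed, and $E$ is connected.

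\begin{itemize}
\item[(a)] \emph{General sources.} For $z=(x,\xi)$, let
\[
g_z(x')=(\pi h)^{-N/4}e^{\ii\xi\cdot(x'-x)-|x'-x|^2/2h},\qquad |z|_h=|x|/\sqrt h+\sqrt h\,|\xi|.
\]
Assume $\|m\|_{L^2}\leq h^{-N}$, and $|\ip{m}{g_z}|\leq1$ whenever $\frac12\leq h|\xi|\leq4$. Take $g_i=g_{z_i}$ at significant coefficients: $1\leq h|\xi_i|\leq2$ and $|\ip{m}{g_i}|\geq\kappa>0$. Edges obey $|z_i-z_j|_h\leq r$. Put $\epsilon=|\eta|/\sqrt h+h$.

\item[(b)] \emph{A curved edge.} Let $m$ be the indicator of a smooth bounded domain $\Omega$. Fix a boundary point with nonzero Gauss curvature, and a smooth cutoff $\chi$ equal to 1 near that point, with sufficiently small support. Take $g_i(x)=\chi(x)e^{\ii x\cdot\xi_i}$, with $|\xi_i|\geq1/h$ and $\xi_i$ in a sufficiently narrow circular cone around the normal. Edges obey $|\xi_i-\xi_j|\leq r$. Put $\epsilon=|\eta|+h$.
\end{itemize}

\begin{theorem}\label{thm:wave}
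In either case, if $\epsilon\leq\epsilon_0$, then (\ref{eq:P}) has a unique minimizer, which has rank one. There are real phases $\phi^\pm_i$ such that, with $\bar\phi=(\phi^++\phi^-)/2$ and $\psi=(\phi^+-\phi^-)/2$,
\[
y_i=e^{\ii\alpha}e^{\ii\bar\phi_i}(Am)_i\,\big(1+O(\epsilon)\big)\qquad\mbox{for every } i.
\]
The coefficients of the time reversal image are instead $e^{\ii\bar\phi_i}(Am)_i(\cos\psi_i+O(\epsilon))$.

In case (a), $\phi^\pm_i=\eta\Phi_\pm(z_i)$. In case (b), $\phi^\pm_i=\phi^\pm(\xi_i)$, where $\phi^\pm$ is smooth and homogeneous of degree one, with gradient $O(\eta)$. The constants, including $\epsilon_0>0$, depend only on $q,T,r$ and on $\kappa$ in (a), or on $\Omega$, $\chi$ and the cone in (b).
\end{theorem}

To leading order, $\psi$ is $-\eta|\xi|/2$ times the integral of $q$ along a ray. Time reversal therefore defocuses once $|\eta|$ is of order $h$, unless these integrals vanish. The convex program tolerates $|\eta|$ of order $\sqrt h$ in case (a), which means traveltime errors of order $h^{-1/2}$ wavelengths. In case (b) it tolerates a fixed percentage error at arbitrarily high frequency. Time reversal then shows two ghost edges of half amplitude, while the output of (\ref{eq:P}) is a single edge of full amplitude midway between them.

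\section{Discussion}

Lifted interferometric inversion stays focused because it averages traveltime errors instead of waveforms. The trace penalty enforces this by making one coherent field cheaper than a mixture of the erroneous views. The mean error survives as a deformation of the image.

The results have limits. They use a weighted trace, and views that share a common set of indices; finite-aperture scattering data, whose coverage changes with the offset, need more work. The sharp threshold is proved only for delays, and the rank-2 theorem only under (\ref{eq:C}). We do not know whether some selector tolerates a frequency-independent, variable speed error for general sources.

\appendix
\section{Proofs}

We write $\circ$ for the entrywise product, $\ip{X}{Y}=\tr(XY^*)$ for matrices, and $\mathbf 1$ for the vector of ones.

\subsection{Proof of theorem \ref{thm:exact}.}

Substitute $Y_{ij}=b_iG_{ij}\conj{b_j}$, which preserves positive semidefiniteness. Put $\gamma_{ii}=1$, $p_{ij}=w_{ij}|b_i|^2|b_j|^2$ and $p_i=\sum_jp_{ij}$. Up to an additive constant, the objective is
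\begin{equation}\label{eq:J}
J(G)=\frac12\sum_{i,j}p_{ij}|G_{ij}-\gamma_{ij}|^2+\lambda\sum_ip_iG_{ii}.
\end{equation}
Its gradient is $S(G)=\lambda\diag(p_i)+\big(p_{ij}(G_{ij}-\gamma_{ij})\big)_{ij}$, and
\begin{equation}\label{eq:expand}
J(G)-J(G_0)=\ip{S(G_0)}{G-G_0}+\frac12\sum_{i,j}p_{ij}|(G-G_0)_{ij}|^2 .
\end{equation}

\begin{lemma}\label{lem:cert}
Let $g$ have positive entries, with $S(gg^T)g=0$ and $g_ig_j<\gamma_{ij}$ on $E$. Then $gg^T$ is the unique minimizer of $J$ over $G\succeq0$.
\end{lemma}
\begin{proof}
The matrix $S=S(gg^T)$ is real symmetric and $Sg=0$. Hence, for all $u\in\C^n$,
\begin{equation}\label{eq:form}
(g\circ u)^*S(g\circ u)=\frac12\sum_{(i,j)\in E}p_{ij}(\gamma_{ij}-g_ig_j)\,g_ig_j\,|u_i-u_j|^2 .
\end{equation}
So $S\succeq0$, and by connectedness its kernel is spanned by $g$. With $G_0=gg^T$, both terms on the right of (\ref{eq:expand}) are nonnegative. The first vanishes only if $G=t\,gg^T$, and the second then forces $t=1$.
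\end{proof}

Write $g=\sqrt{1-\lambda}\,f$. The equation $S(gg^T)g=0$ becomes $f=\mathcal T(f)$, where
\[
\mathcal T(f)_i=\frac{\sum_jp_{ij}\gamma_{ij}f_j}{\sum_jp_{ij}\big(\lambda+(1-\lambda)f_j^2\big)}.
\]
Let $Q(t)=t/(\lambda+(1-\lambda)t^2)$. A ratio of positive sums lies between the extreme ratios of their terms, so
\[
\gamma\min_jQ(f_j)\leq\mathcal T(f)_i\leq\max_jQ(f_j).
\]
In each case we find a cube that $\mathcal T$ maps to itself and on which $g_ig_j<\gamma$. Brouwer's fixed point theorem and lemma \ref{lem:cert} then finish the proof.

Let $1/2\leq\lambda<\gamma$, and put $t_0=\sqrt{(\gamma-\lambda)/(1-\lambda)}$. The function $Q$ increases on $(0,1]$, with $Q(1)=1$ and $\gamma Q(t_0)=t_0$. So $[t_0,1]^n$ is invariant. On it, $g_ig_j\leq1-\lambda\leq\lambda<\gamma$.

Now let $\lambda\leq1/2$ and $s_0=\lambda^{-1}\log(1/\gamma)\leq\lambda/3$. Since $1/Q(e^s)=\lambda e^{-s}+(1-\lambda)e^s$, Jensen's inequality and Hoeffding's lemma give
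\[
(1-2\lambda)s\leq-\log Q(e^s)\leq(1-2\lambda)s+s^2/2 .
\]
If $|\log f_j|\leq s_0$ for all $j$, then $\log\mathcal T(f)_i\leq s_0$ and
\[
\log\mathcal T(f)_i\geq-\lambda s_0-(1-2\lambda)s_0-s_0^2/2\geq-s_0 .
\]
On this cube, $g_ig_j\leq(1-\lambda)e^{2s_0}<e^{-\lambda/3}\leq\gamma$.

\subsection{Proof of theorem \ref{thm:transition}.}

The same substitution gives (\ref{eq:J}) with $p_{ij}=W_{i-j}$, $p_i=1$ and $\gamma_{ij}=\cos((i-j)\tau)$. Let $W(t)=\sum_lW_le^{\ii lt}=\cos^{2r}(t/2)$. A real, circulant $G\succeq0$ has the form $G_{ij}=\int e^{\ii(i-j)u}d\mu(u)$, for an even nonnegative measure $\mu$ on the grid $2\pi\Z_n/n$. Then $S(G)$ is circulant. Its eigenvalue on the Fourier mode $(e^{\ii jt})_j$, for $t$ in the grid, is
\[
s_\mu(t)=\lambda+\int W(t-u)\,d\mu(u)-\tfrac12W(t-\tau)-\tfrac12W(t+\tau).
\]

\begin{lemma}\label{lem:zeros}
For any finite nonnegative measure $\mu$ on the circle, $s_\mu$ has at most four zeros modulo $2\pi$, counted with multiplicity.
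\end{lemma}
\begin{proof}
Let $l_u(X_1,X_2)=X_1\cos(u/2)+X_2\sin(u/2)$. The constant $\lambda$ is the convolution of $W$ with a positive multiple of Lebesgue measure; add that measure to $\mu$ to get $\mu'$. Then $s_\mu(t)=F(\cos\frac t2,\sin\frac t2)$ for the binary form
\[
F=\int l_u^{2r}\,d\mu'(u)-\tfrac12l_\tau^{2r}-\tfrac12l_{-\tau}^{2r}.
\]
Zeros of $s_\mu$ correspond to real linear factors of $F$. Let $\partial_\pm$ be the derivative along the line $l_{\pm\tau}=0$. Then $\partial_+^2\partial_-^2F$ is a positive multiple of
\[
\int\sin^2\frac{u-\tau}2\,\sin^2\frac{u+\tau}2\;l_u^{2r-4}\,d\mu'(u).
\]
This form is positive away from the origin, so it has no real linear factor. By Rolle's theorem, each of the four derivatives loses at most one real linear factor.
\end{proof}

Direct computation gives
\[
W(\tau)=\lambda_{\max},\qquad W''(0)=-\frac r2,\qquad W''(\tau)=-\frac r2(\lambda_{\max}-\lambda_c),\qquad W(\pi)=W''(\pi)=0.
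\]
Hence, for $\mu$ supported in $\{0,\pi\}$,
\begin{equation}\label{eq:origin}
s_\mu(0)=0\iff\mu(\{0\})=\lambda_{\max}-\lambda,\qquad\mbox{and in that case}\quad s_\mu''(0)=\frac r2(\lambda-\lambda_c).
\end{equation}

Suppose first that $\lambda_c<\lambda<\lambda_{\max}$. Let $\mu$ be the mass $\lambda_{\max}-\lambda$ at $0$, so that $G=(\lambda_{\max}-\lambda)\mathbf{11}^T$. By (\ref{eq:origin}), the even function $s_\mu$ has a double zero at $0$ and is positive nearby. The inequality $\lambda_c<\lambda_{\max}$ implies $\tan(\tau/2)<1$, so
\[
s_\mu(\pi)=\lambda-\sin^{2r}(\tau/2)\geq\lambda-\lambda_c>0.
\]
If $s_\mu$ had a zero in $(0,\pi)$, it would have at least two there, with multiplicity, and six on the circle. By lemma \ref{lem:zeros}, it is therefore positive away from $0$. Thus $S(G)\succeq0$ with kernel spanned by $\mathbf 1$, and (\ref{eq:expand}) shows as before that $G$ is the unique minimizer.

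Suppose next that $\lambda<\lambda_c$ or $\lambda>\lambda_{\max}$. By strict convexity, all minimizers agree on the entries where $p_{ij}>0$, so they have the same gradient $S$. Optimality means $S\succeq0$ and $SG=0$. Averaging a minimizer over cyclic shifts and complex conjugation gives a real circulant minimizer, with some measure $\mu_n$. Thus $s_{\mu_n}\geq0$ on the grid and $\int s_{\mu_n}d\mu_n=0$. Comparison with $G=0$ bounds the mass of $\mu_n$ by $1/(2\lambda)$.

Assume that $s_{\mu_n}(0)=0$ for infinitely many $n$. Along a subsequence, $\mu_n$ converges weakly to an even measure $\mu$, and $s_{\mu_n}\to s_\mu$ uniformly. Then $s_\mu\geq0$ on the whole circle, and it vanishes at $0$ and on the support of $\mu$. All its zeros are at least double. A zero outside $\{0,\pi\}$ would come with its mirror image and give six zeros. So $\mu$ is supported in $\{0,\pi\}$, and (\ref{eq:origin}) yields $\lambda_c\leq\lambda\leq\lambda_{\max}$, a contradiction.

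Hence, for large $n$, $S\mathbf 1=s_{\mu_n}(0)\mathbf 1$ with $s_{\mu_n}(0)>0$. From $SG=0$ we get $\mathbf 1^TG=0$ for every minimizer. The vector $(y_j/b_j)_j$ lies in the range of $G$, so its entries sum to zero.

\subsection{Proof of theorem \ref{thm:stable}.}

Let $\gamma_{ij}=\frac1K\sum_k\cos\beta^k_{ij}$, $B^0_{ij}=\gamma_{ij}b_i\conj{b_j}$ and $D^0_i=\sum_jw_{ij}|b_j|^2$. Write $\|\cdot\|_w$ and $\ip{\cdot}{\cdot}_w$ for the Frobenius norm and inner product restricted to the entries where $w_{ij}=1$. Define
\[
J_0(Y)=\tfrac12\|Y-B^0\|_w^2+\lambda\sum_iD^0_iY_{ii}.
\]
Up to a constant, the objective of (\ref{eq:P}) is $J_0(Y)-\ip{H}{Y}_w$, where $H=B-B^0-\lambda\diag(D-D^0)$.

We first bound $\nu=\|H\|_w$. We have
\[
B_{ij}=\frac1K\sum_ke^{\ii\beta^k_{ij}}(b_i+e^k_i)\conj{(b_j+e^k_j)}.
\]
Since $\sum_ke^k=0$, the factor $e^{\ii\beta}$ may be replaced by $e^{\ii\beta}-1$ in the two cross terms. Therefore, when $w_{ij}=1$,
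\[
|B_{ij}-B^0_{ij}|\leq|\zeta_{ij}||b_i||b_j|+\delta\,(|b_i|e_j+e_i|b_j|)+e_ie_j .
\]
Also $D_i-D^0_i=\sum_jw_{ij}e_j^2$. The matrix $w$ has spectral norm at most $\Delta$, so
\begin{equation}\label{eq:nu}
\nu\leq2\Delta\,\|b\|_4^2\,(\zeta+\delta\eps+\eps^2).
\end{equation}

The proof of theorem \ref{thm:exact} applies to $J_0$ with $\gamma=\cos\delta$. The minimizer is $Y_0=z_0z_0^*$ with $z_0=f\circ b/\sqrt3$, where $0.12\leq f_i^2\leq1$ and $1-f_i\leq\frac32\delta^2$. Let $S_0$ be the gradient of $J_0$ at $Y_0$, and let $\Pi$ be the orthogonal projector onto $z_0^\perp$. In (\ref{eq:form}) we have $\gamma_{ij}-g_ig_j\geq1/3$ and $g_ig_j\geq1/25$. Hence
\begin{align*}
(z_0\circ u)^*S_0(z_0\circ u)&\geq\frac1{75}\cdot\frac12\sum_{(i,j)\in E}|b_i|^2|b_j|^2|u_i-u_j|^2\\
&\geq\frac{\lambda_2}{75}\min_{t\in\C}\|b\circ(u-t\mathbf 1)\|^2\ \geq\ \frac{\lambda_2}{25}\,\|\Pi(z_0\circ u)\|^2 .
\end{align*}
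That is, $S_0\succeq\frac{\lambda_2}{25}\Pi$.

Let $Y$ minimize (\ref{eq:P}). Comparing it with $Y_0$ and using $S_0Y_0=0$, we get
\[
\ip{S_0}{Y}+\tfrac12\|Y-Y_0\|_w^2\leq\nu\,\|Y-Y_0\|_w .
\]
Thus $\ip{S_0}{Y}\leq\nu^2/2$ and $\|Y-Y_0\|_w\leq2\nu$. Put $\varrho=\sqrt\Delta\,\nu/(\|b\|\sqrt{\lambda_2})$. Since $(n-1)\lambda_2\leq\tr L_{|b|}\leq\Delta\|b\|^2$,
\[
\tr(\Pi Y)\leq C\varrho^2\|b\|^2,\qquad|\tr(Y-Y_0)|\leq2\sqrt n\,\nu\leq C\varrho\|b\|^2 .
\]
Let $v=z_0/\|z_0\|$. Then $v^*(Y-Y_0)v=\tr(Y-Y_0)-\tr(\Pi Y)$. Positivity of $Y$ gives $\|\Pi Yv\|^2\leq(v^*Yv)\tr(\Pi Y)$ and $\|\Pi Y\Pi\|\leq\tr(\Pi Y)$. These three bounds yield, in spectral norm,
\[
\|Y-Y_0\|\leq C(\varrho+\varrho^2)\|b\|^2 .
\]

Let $z=y/\sqrt3$, with its phase chosen so that $z^*z_0\geq0$. If $\varrho\geq1$, then $\|z\|^2=\|Y\|\leq C\varrho^2\|b\|^2$, so $\|z-z_0\|\leq C\varrho\|b\|$. If $\varrho\leq1$, we use that $zz^*$ is a best rank-one approximation of $Y$:
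\[
\|z-z_0\|\,\|z_0\|\leq\|z-z_0\|\,\|z+z_0\|\leq2\|zz^*-z_0z_0^*\|\leq4\|Y-Y_0\|.
\]
Since $\|z_0\|\geq\|b\|/5$, again $\|z-z_0\|\leq C\varrho\|b\|$. The theorem follows from (\ref{eq:nu}) and $\|f\circ b-b\|\leq\frac32\delta^2\|b\|$.

\subsection{Proof of theorem \ref{thm:landscape}.}

Divide row $i$ of $R$ by $b_i$. The objective becomes $J(G)$ with $G=RR^*$, and we denote the new rows by $R_i\in\C^2$. The first-order condition is $S(G)R=0$.

\emph{The rows are short.} Taking the real part of the diagonal of $S(G)G=0$ gives
\[
\lambda p_i|R_i|^2=\sum_jp_{ij}\big(\gamma_{ij}\Re G_{ij}-|G_{ij}|^2\big).
\]
So $M=\max_i|R_i|^2$ obeys $\lambda M\leq\max_{0\leq t\leq M}(t-t^2)$. As $\lambda>1/2$, this first gives $M\leq1/2$, and then $\lambda M\leq M-M^2$. Hence
\begin{equation}\label{eq:short}
M\leq1-\lambda<\gamma/2 .
\end{equation}

\emph{Adjacent nonzero rows have the same direction.} Identify $\C^2$ with $\R^4$, with dot product $\cdot$. For $R_i\neq0$, let $u_i=R_i/|R_i|$ and let $P_i$ be the projector onto its real orthogonal complement. Take a standard Gaussian vector $a\in\R^4$. Keep all lengths fixed, and move $u_i$ along the normalization of $u_i+tP_ia$. At $t=0$ we have $u_i'=P_ia$ and $\E u_i''=-3u_i$.

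Consider an edge with $\rho=|R_i||R_j|>0$. Put $c=u_i\cdot u_j$ and $s=u_i\cdot\ii u_j$. Its term in $J$ is a positive multiple of $F=(\rho c-\gamma_{ij})^2+\rho^2s^2$. Differentiating,
\[
c'=(1-c)\,a\cdot(u_i+u_j),\qquad s'=a\cdot\big(\ii(u_j-u_i)-s(u_i+u_j)\big).
\]
Moreover $\E(P_ia\cdot P_ja)=2+c^2$ and $\E(P_ia\cdot\ii P_ja)=sc$. It follows that
\begin{align*}
\E c'^2&=2(1-c)^2(1+c),&\E c''&=2(1-c)(2-c),\\
\E s'^2&=2(1-c)(1-s^2),&\E s''&=-2s(3-c).
\end{align*}
Now $\frac12F''=\rho^2(c'^2+s'^2+ss'')+\rho(\rho c-\gamma_{ij})c''$. The terms containing $s^2$ are nonpositive in expectation. Dropping them,
\begin{align*}
\tfrac12\E F''&\leq2\rho(1-c)\big[2\rho(1+c-c^2)-\gamma_{ij}(2-c)\big]\\
&\leq2\rho(1-c)(2-c)(2\rho-\gamma_{ij}),
\end{align*}
because $1+c-c^2\leq2-c$. By (\ref{eq:short}), this is negative unless $c=1$. All other terms of $J$ stay constant. At a critical point with positive semidefinite Hessian, the second derivative along every curve is nonnegative. Hence $u_i=u_j$ on every such edge.

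\emph{No row vanishes.} First $R\neq0$, since $J(t^2\mathbf{11}^T)-J(0)=t^2\sum p_{ij}(\lambda-\gamma_{ij})+O(t^4)$ and $\lambda<\gamma$. If some row vanishes, there is an $i$ with $R_i=0$ adjacent to a connected component $\mathcal C$ of the set of nonzero rows. Multiplying the rows in $\mathcal C$ by $e^{\ii t}$ leaves $J$ constant. The Hessian is positive semidefinite, so the velocity of this curve lies in its kernel. In other words, the gradient has zero derivative along the curve at $t=0$. But row $i$ of $S(G)R$ equals $-\sum_jp_{ij}\gamma_{ij}R_j$, with derivative $-\ii\sum_{j\in\mathcal C}p_{ij}\gamma_{ij}R_j$. This is nonzero because the rows in $\mathcal C$ share one direction, a contradiction.

Thus $G=gg^T$ with $g_i=|R_i|>0$, and $S(G)g=0$. By (\ref{eq:short}), lemma \ref{lem:cert} applies.

\subsection{Proof of theorem \ref{thm:wave}.}

It suffices to show that, before rescaling,
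\begin{equation}\label{eq:diag}
d^\pm_i=e^{\ii\phi^\pm_i}(Am)_i(1+e^\pm_i),\qquad|e^\pm_i|\leq C\epsilon,\qquad|\phi^\pm_i-\phi^\pm_j|\leq C\epsilon\ \mbox{ on } E,
\end{equation}
with $(Am)_i\neq0$. Indeed, the rescaled data are then two exact views of the vector with entries $|1+e^+_i|^{1/2}|1+e^-_i|^{1/2}(Am)_i$. Their phase errors $\phi^\pm_i+\arg(1+e^\pm_i)$ have increments $O(\epsilon)$, so corollary \ref{cor:two} gives the formula for $y$. Averaging (\ref{eq:diag}) over the two signs gives the formula for time reversal. We now drop the sign from the notation.

\emph{Case (a).} Fix $z=z_i$. Let $\chi_0$ be smooth, supported in $\frac14<|\xi|<8$, and equal to 1 on $\frac12\leq|\xi|\leq4$. Inserting $\chi_0(h\xi)$ in (\ref{eq:FIO}) changes $\ip{Um}{g_z}$ by $O(h^\infty)\|m\|_{L^2}$. This follows by integration by parts in $x$: on the removed set the gradient of the phase is at least a constant times $|\xi|+1/h$, while each derivative of the Gaussian envelope costs $h^{-1/2}$. The smoothing remainder is equally negligible, and so is the effect of the Fourier multiplier $\chi_0(h\xi)$ on $g_z$. Therefore
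\[
e^{-\ii\eta\Phi(z)}\ip{Um}{g_z}-\ip{m}{g_z}=\ip{m}{\mathrm{Op}(s)^*g_z}+O(h^\infty),
\]
where $\mathrm{Op}(s)$ is the pseudodifferential operator with symbol
\[
s(x,\xi)=\chi_0(h\xi)\big(e^{\ii\eta(\Phi(x,\xi)-\Phi(z))}a(x,\xi)-1\big).
\]

Pass to the variables $X=(x-x_i)/\sqrt h$ and $\Xi=\sqrt h\,(\xi-\xi_i)$, in which $g_z$ is the standard Gaussian. On the support of $s$, a derivative of $\eta\Phi$ of order $k\geq1$ in $(X,\Xi)$ is $O(|\eta|h^{k/2-1})=O(\epsilon)$. The function $a-1$ and all its derivatives are also $O(\epsilon)$. So $s$ and all its derivatives are $O(\epsilon(1+|X|+|\Xi|))$. The adjoint of an operator with such a symbol maps the Gaussian to $\epsilon$ times a function in a bounded subset of Schwartz space. Thus $v=\mathrm{Op}(s)^*g_z$ obeys
\[
|\ip{g_{z'}}{v}|\leq C_M\,\epsilon\,(1+|z-z'|_h)^{-M}\qquad\mbox{for all } M .
\]
Insert this in the resolution of the identity
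\[
\ip{m}{v}=(2\pi)^{-N}\int\ip{m}{g_{z'}}\ip{g_{z'}}{v}\,dz' .
\]
The band $\frac12\leq h|\xi'|\leq4$ contributes $O(\epsilon)$. Its complement is at distance at least $h^{-1/2}/2$ from $z$, and contributes $O(h^\infty)\|m\|_{L^2}$. Dividing by $|\ip{m}{g_z}|\geq\kappa$ gives the bound on $e_i$. The first derivatives of $\eta\Phi$ in $(X,\Xi)$ give the bound on the increments. This proves (\ref{eq:diag}).

\emph{Case (b).} Let $g(x)=\chi(x)e^{\ii x\cdot\xi}$. Up to $O(|\xi|^{-\infty})$, we have $\ip{Um}{g}=\int_\Omega I(x',\xi)\,dx'$, where
\[
I(x',\xi)=(2\pi)^{-N}\iint e^{\ii((x-x')\cdot\xi'+\eta\Phi(x,\xi')-x\cdot\xi)}a(x,\xi')\chi(x)\,dx\,d\xi' .
\]
At $\eta=0$, the phase has the single nondegenerate critical point $(x,\xi')=(x',\xi)$. It persists for small $\eta$. Stationary phase gives
\[
I(x',\xi)=e^{-\ii(x'\cdot\xi-\eta\tilde\Phi(x',\xi))}\tilde\chi(x',\xi)+O(|\xi|^{-\infty}).
\]
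Here $\tilde\Phi$ is smooth and homogeneous of degree one, $\tilde\chi-\chi\in\eta S^0+S^{-1}$, and $\tilde\chi$ is supported within $O(\eta)$ of the support of $\chi$.

This phase has no critical point in $x'$. Repeated use of the divergence theorem turns the integral over $\Omega$ into an integral over $\partial\Omega$, with an amplitude of order $|\xi|^{-1}$. By the curvature assumption and the choice of $\chi$ and the cone, at $\eta=0$ the phase restricted to $\partial\Omega$ has exactly one critical point near the support of $\chi$. This point is nondegenerate, and $\chi=1$ there. It also persists for small $\eta$. A second application of stationary phase gives
\[
\ip{Um}{g}=|\xi|^{-(N+1)/2}e^{-\ii\Sigma(\xi,\eta)}\big(a_0(\xi/|\xi|)+O(|\eta|+1/|\xi|)\big).
\]
Here $|a_0|$ is bounded below, and the critical value $\Sigma$ is smooth in $(\xi,\eta)$ and homogeneous of degree one in $\xi$. At $\eta=0$ the same formula gives $\ip{m}{g}$. Put $\phi(\xi)=\Sigma(\xi,0)-\Sigma(\xi,\eta)$. By homogeneity its gradient is $O(\eta)$ throughout the cone, so its increments on $E$ are $O(r\eta)$. This proves (\ref{eq:diag}).

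\end{document}
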